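\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp threshold for selection from the negative direction]{A sharp threshold for selection in the vanishing discount problem from the negative direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Tonelli Hamiltonian $H$ on a closed $n$-manifold, the equation
\[
-\lambda u+H(x,d_xu)=c(H),\qquad \lambda>0,
\]
usually has several viscosity solutions. We ask whether some family of solutions converges as $\lambda\to0^+$. We prove that this is so under a Sard-type condition on the Aubry set, which holds for instance for smooth $H$ when $n\le3$. The limits we obtain are explicit, and the pointwise maximum of all solutions converges as well. For $H=\frac12|p+d\varphi|^2-V$ with $\varphi$ analytic and $n\ge4$, we find the exact threshold. A convergent family exists whenever $V\in C^{2n-5,1}$. For every $\alpha<1$ there is a $V\in C^{2n-5,\alpha}(\T^n)$ for which the solution is unique for all small $\lambda$ and has no limit.
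\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a closed connected Riemannian manifold of dimension $n$. Let $H:T^*M\to\R$ be a Tonelli Hamiltonian of class $C^3$, with Lagrangian $L$ and critical value $c(H)$. This paper deals with the behaviour, as $\lambda\to0^+$, of the viscosity solutions of
\begin{equation}\label{A}\tag{A$_\lambda$}
-\lambda u+H(x,d_xu)=c(H)\qquad\text{in }M.
\end{equation}
Their cluster points solve the critical equation
\begin{equation}\label{A0}\tag{A$_0$}
H(x,d_xu)=c(H)\qquad\text{in }M,
\end{equation}
which may have many solutions, even modulo constants.

When the discount has the usual sign, the limit exists with no further hypothesis. Indeed, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} showed that the unique solution of
\begin{equation}\label{B}\tag{B$_\lambda$}
\lambda u+H(x,-d_xu)=c(H)\qquad\text{in }M
\end{equation}
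converges uniformly. We denote this solution by $-w_\lambda$ and its limit by $-w_0$.

Equation \eqref{A} has no comparison principle, and the set $\cS_\lambda$ of its solutions is usually not a singleton. Davini and Wang \cite{DW} proved that the minimal element of $\cS_\lambda$ converges when $H(\cdot,0)\le c(H)$. They also gave an example on the circle in which the solution is unique for small $\lambda$. Wang, Yan and Zhang \cite{WYZ} obtained convergence of the minimal solution when there is only one static class, which is a generic situation. Discount coefficients that change sign are studied in \cite{DNYZ,NYZ}.

The minimal solution is one choice among many, so the basic question is the following.
\begin{quote}
Does the negative discount select anything at all? That is, can one always choose $u_\lambda\in\cS_\lambda$ so that $u_\lambda$ converges as $\lambda\to0^+$?
\end{quote}
We show that the answer depends on the dimension and on the regularity of $H$, in the manner of Sard's theorem.

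Let $h$ be the Peierls barrier and $\A$ the projected Aubry set. The \emph{static classes} are the equivalence classes in $\A$ of the semidistance $\delta(x,y):=h(x,y)+h(y,x)$. By \cite{DFIZ}, every Mather measure $\mu$ satisfies $\int w_0\,d\mu\ge0$. We call $\mu$ \emph{tight} if equality holds, and we let $\A_*$ be the union of the static classes that carry a tight measure. Our hypothesis is
\begin{itemize}
\item[(D)] for every $y\in\A$, the image of $\A_*$ under $h(y,\cdot)-w_0$ has empty interior in $\R$.
\end{itemize}
It follows from the Mather disconnectedness condition of Fathi, Figalli and Rifford \cite{FFR}. It also holds whenever $(\A_*,\delta)$ has zero one-dimensional Hausdorff measure $\cH^1$, for instance when there are countably many static classes.

We say that $y\in\A$ is \emph{terminal} if $h(y,x)>w_0(x)-w_0(y)$ for every $x\in M$ outside the static class of $y$. Terminal points always exist, see Lemma \ref{terminal}. To each of them we attach the solution of \eqref{A0} given by
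\[
e_y:=w_0(y)+h(y,\cdot).
\]

\begin{theorem}\label{T1}
Assume \textup{(D)}. Then the following hold, with uniform convergence on $M$.
\begin{itemize}
\item[(i)] For every nonempty set $Y$ of terminal points, there are $u_\lambda\in\cS_\lambda$ such that $u_\lambda\to\inf_{y\in Y}e_y$ as $\lambda\to0^+$.
\item[(ii)] Every cluster point of solutions of \eqref{A} lies below $e_y$ for some terminal $y$.
\item[(iii)] The function $x\mapsto\max_{u\in\cS_\lambda}u(x)$ converges to $\sup\{e_y\mid y\text{ terminal}\}$.
\item[(iv)] If $\cS_{\lambda_k}$ is a singleton along a sequence $\lambda_k\to0^+$, then the terminal points form one static class, and these solutions converge to the corresponding $e_y$.
\end{itemize}
\end{theorem}

No assumption on $H(\cdot,0)$ and no genericity is involved. When $H$ is reversible, every point of $\A$ is terminal, and the choice $Y=\A$ in (i) gives the limit found in \cite{DW}.

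\begin{theorem}\label{T2}
Equation \eqref{A} has a uniformly convergent family of solutions in each of the following cases:
\begin{itemize}
\item[(a)] $n\le2$;
\item[(b)] $n=3$, and either $H$ is of class $C^4$ or the one-form $x\mapsto\partial_{\dot x}L(x,0)$ is real analytic;
\item[(c)] $n\ge4$ and $H(x,p)=\frac12|p+d_x\varphi|^2-V(x)$, with $\varphi$ real analytic and $V\in C^{2n-5,1}(M)$.
\end{itemize}
\end{theorem}

Our last result shows that (c) is optimal in every dimension, and that (D) cannot be removed from Theorem \ref{T1}. We write $\T^n:=(\R/2\pi\mathbb Z)^n$.

\begin{theorem}\label{T3}
Let $n\ge4$ and $0<\alpha<1$, and set $\varphi(x):=\sin x_n$. There is $V\in C^{2n-5,\alpha}(\T^n)$ with $\min V=0$ such that the equation
\begin{equation}\label{E}\tag{E$_\lambda$}
-\lambda u+\tfrac12|d_xu+d_x\varphi|^2-V(x)=0\qquad\text{in }\T^n
\end{equation}
has exactly one viscosity solution for every small $\lambda>0$, and this solution has no limit as $\lambda\to0^+$, not even modulo constants.
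\end{theorem}

The critical value in \eqref{E} is $0$, and for $n=4$ the Hamiltonian is of class $C^3$. Thus, in the setting of \cite{DW}, there may be no convergent family whatsoever, even when the equation is uniquely solvable. For $C^3$ Hamiltonians with $\partial_{\dot x}L(\cdot,0)$ analytic, four is the first dimension where this happens. Two cases are not decided here: general $C^3$ Hamiltonians in dimension three, and general $C^\infty$ Hamiltonians in dimension at least four.

Some of our tools come from earlier work. The idea of trapping orbits with the gaps in the range of a difference of critical subsolutions is used for the undiscounted flow in \cite{FFR,Ber}. A Mather quotient with $\cH^1=0$ is assumed in \cite{NYZ} for a different selection problem. The main point in the proof of Theorem \ref{T1} is that gaps in the \emph{tight} part of the range cannot be crossed cheaply in the discounted problem, however long the time allowed.

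The potential of Theorem \ref{T3} is comparable to a power of the distance from a Whitney arc \cite{Wh}, as in Mather's examples \cite{Ma}. We add to it a valley that runs above the arc at all scales. The discount selects a height in the valley, and a very small tilt of its floor then decides which point of the arc is seen.

\section{Generalities}

We normalize $c(H)=0$. Curves are absolutely continuous, $\|\cdot\|$ is the sup norm, and $C,c$ denote positive constants that do not depend on $\lambda\in(0,1]$.

\subsection{The critical equation}
We use the following standard facts, see \cite{Fa,FS,FFR}.

Let $\Phi(x,y)$ be the infimum of $\int L$ over all curves from $x$ to $y$. The functions $\Phi$ and $h$ are Lipschitz and satisfy the triangle inequality. They agree when one of the two arguments lies in $\A$. The function $h(y,\cdot)$ solves \eqref{A0}, and every critical subsolution satisfies $u(y)-u(x)\le\Phi(x,y)$.

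Through each point of $\A$ passes a unique static curve. It stays in one static class, and its velocity depends continuously on the point. We denote by $\A^0$ the set of points of $\A$ whose static curve is constant. Every critical subsolution agrees on $\A$ with a $C^1$ critical subsolution, whose differential at $x\in\A^0$ is $\partial_{\dot x}L(x,0)$. Moreover,
\begin{equation}\label{quad}
\delta(x,y)\le C\,d(x,y)^2\qquad\text{for }x,y\in\A .
\end{equation}

Mather measures are the closed probability measures on $TM$ with $\int L\,d\mu\le0$. They form a compact set and are invariant under the Euler--Lagrange flow. Their ergodic components are Mather measures, each carried by a single static class. Since $\int w_0\,d\mu\ge0$ for all Mather measures, almost every ergodic component of a tight measure is tight.

\subsection{The functions $w_\lambda$ and the defect of a curve}
By \cite{DFIZ}, see also \cite[Section 2]{WYZ},
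\[
w_\lambda(x)=-\min_{\gamma(0)=x}\int_0^{+\infty}e^{-\lambda s}L(\gamma,\dot\gamma)\,ds .
\]
The minimizers are Lipschitz, and we call them \emph{optimal curves}. The functions $w_\lambda$ are equi-bounded and equi-Lipschitz, and $w_0$ is a forward weak KAM solution of \eqref{A0}.

For $\lambda\ge0$ and a curve $\gamma:[t_1,t_2]\to M$, set
\[
\ell_\lambda^\gamma:=L(\gamma,\dot\gamma)+\lambda w_\lambda(\gamma)-(w_\lambda\circ\gamma)',
\qquad
\cD_\lambda(\gamma):=\int_{t_1}^{t_2}\ell_\lambda^\gamma\,ds .
\]
By dynamic programming, $\ell_\lambda^\gamma\ge0$ almost everywhere, with equality along optimal curves. We call $\cD_\lambda(\gamma)$ the \emph{defect} of $\gamma$. From the definition,
\begin{equation}\label{compare}
\Big|\cD_\lambda(\gamma)-\cD_0(\gamma)-\lambda\int_{t_1}^{t_2}w_\lambda(\gamma)\,ds\Big|\le2\|w_\lambda-w_0\| .
\end{equation}
The infimum of $\cD_0$ over the curves from $x$ to $y$ is
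\[
\rho(x,y):=\Phi(x,y)+w_0(x)-w_0(y)\ge0 .
\]
The function $\rho$ is Lipschitz, satisfies the triangle inequality and vanishes on the diagonal. A point $y\in\A$ is terminal exactly when the zero set of $\rho(y,\cdot)$ is the static class of $y$. In that case $e_y=w_0+\rho(y,\cdot)$.

\subsection{Viscosity solutions of \eqref{A}}
By \cite{WWY} and \cite[Appendix C]{WYZ}, $\cS_\lambda$ is the set of continuous functions fixed by all the operators
\[
T_tu(x):=\inf_{\gamma(0)=x}\Big\{e^{\lambda t}u(\gamma(-t))+\int_{-t}^0e^{-\lambda s}L(\gamma,\dot\gamma)\,ds\Big\},\qquad t>0 .
\]
In particular, the minimum of two solutions is a solution. Every $u\in\cS_\lambda$ is Lipschitz and satisfies
\begin{equation}\label{dom}
(u\circ\gamma)'\le L(\gamma,\dot\gamma)+\lambda u(\gamma)\qquad\text{a.e.}
\end{equation}
along every curve. Every point is the endpoint of a \emph{calibrated} curve $\gamma:(-\infty,0]\to M$, along which \eqref{dom} is an equality.

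\begin{lemma}\label{basic}
Let $u\in\cS_\lambda$. Then $\min_M(u-w_\lambda)=0$. If $\gamma$ is calibrated and $g:=(u-w_\lambda)\circ\gamma$, then
\[
g(-t)\le e^{-\lambda t}g(0)\quad\text{and}\quad\cD_\lambda(\gamma|_{[-t,0]})\le g(0)\qquad\text{for all }t>0 .
\]
The functions in $\bigcup_{0<\lambda\le1}\cS_\lambda$ are equi-bounded and equi-Lipschitz.
\end{lemma}

\begin{proof}
By \eqref{dom}, along any curve $\gamma$ the function $g=(u-w_\lambda)\circ\gamma$ satisfies $g'\le\lambda g+\ell_\lambda^\gamma$. Along an optimal curve this gives $g(t)\le e^{\lambda t}g(0)$. Since $g$ is bounded, $g(0)\ge0$, and so $u\ge w_\lambda$.

Along a calibrated curve we have $g'=\lambda g+\ell_\lambda^\gamma$, and both terms are nonnegative. The two inequalities follow, and the first one shows that $u=w_\lambda$ at some point $z$.

Testing $u=T_1u$ with geodesics issued from $z$, we bound $u$ from above. The Lipschitz bound then follows from \eqref{A} by coercivity.
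\end{proof}

\begin{lemma}\label{construct}
Let $K$ be the $\omega$-limit set of an optimal curve. Then
\[
u(x):=w_\lambda(x)+\inf\Big\{\int_{-t}^0e^{-\lambda s}\ell_\lambda^\gamma\,ds\ \Big|\ t>0,\ \gamma(-t)\in K,\ \gamma(0)=x\Big\}
\]
belongs to $\cS_\lambda$.
\end{lemma}

\begin{proof}
By Ascoli's theorem and the lower semicontinuity of the action, each point of $K$ is the endpoint of a curve $(-\infty,0]\to K$ with zero defect. Let $u_t$ be defined as $u$, but with $t$ fixed. Prolonging curves backwards inside $K$, we see that $u_t$ is nonincreasing in $t$. Hence $w_\lambda\le u_t\le u_1\le C$ for $t\ge1$. We also have
\[
u_t(x)=\inf\Big\{e^{\lambda t}w_\lambda(\gamma(-t))+\int_{-t}^0e^{-\lambda s}L(\gamma,\dot\gamma)\,ds\ \Big|\ \gamma(-t)\in K,\ \gamma(0)=x\Big\},
\]
so that $u_{t+s}=T_su_t$. The functions $u_t=T_1u_{t-1}$, $t\ge2$, are therefore equi-Lipschitz, and they converge uniformly to $u$. Passing to the limit, we get $u=T_su$ for all $s>0$.
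\end{proof}

\section{Asymptotic convergence}

We prove here Theorems \ref{T1} and \ref{T2}. The first three lemmas do not use (D). We begin with the shape of the cluster points.

\begin{lemma}\label{cluster}
Let $\lambda_k\to0^+$ and let $u_k\in\cS_{\lambda_k}$ converge uniformly to $u$. Then $I:=\{u=w_0\}$ is nonempty, and
\[
u(x)=w_0(x)+\min_{z\in I}\rho(z,x)\qquad\text{for all }x\in M .
\]
\end{lemma}

\begin{proof}
Set $g:=u-w_0$. By Lemma \ref{basic}, $\min g=0$. By stability $u$ solves \eqref{A0}, so $g(x)\le g(z)+\rho(z,x)$ for all $z$ and $x$. This gives one inequality.

For the other, fix $x\in M$ and $\tau>0$, and set $t_k:=\tau/\lambda_k$. Let $\gamma_k:[-t_k,0]\to M$ be calibrated for $u_k$, with $\gamma_k(0)=x$. Up to a subsequence, $\gamma_k(-t_k)$ tends to a point $z_\tau$. Lemma \ref{basic} gives
\[
g(z_\tau)\le e^{-\tau}g(x),\qquad\limsup_k\cD_{\lambda_k}(\gamma_k)\le g(x).
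\]
By \eqref{compare}, $\cD_0(\gamma_k)$ is bounded.

Now fix $\kappa\in(0,1]$. Since $\cD_\kappa(\gamma_k)\ge0$, inequality \eqref{compare} yields $\kappa\int w_\kappa(\gamma_k)\,ds\ge-C_\tau$. Hence
\[
\lambda_k\int_{-t_k}^0w_{\lambda_k}(\gamma_k)\,ds\ge-\frac{C_\tau\lambda_k}{\kappa}-\tau\|w_{\lambda_k}-w_\kappa\| .
\]
Letting $k\to\infty$ and then $\kappa\to0$, we see that the left-hand side has nonnegative lower limit. Using \eqref{compare} once more,
\[
\rho(z_\tau,x)\le\limsup_k\cD_0(\gamma_k)\le g(x).
\]
Any cluster point $z$ of $z_\tau$ as $\tau\to+\infty$ lies in $I$ and satisfies $\rho(z,x)\le g(x)$.
\end{proof}

\begin{lemma}\label{terminal}
For every $z\in M$ there is a terminal point $y$ with $\rho(z,y)=0$.
\end{lemma}

\begin{proof}
The compact sets $F_x:=\{\rho(x,\cdot)=0\}$ satisfy $x\in F_x$, and $F_{x'}\subseteq F_x$ whenever $x'\in F_x$. By compactness and Zorn's lemma, $F_z$ contains a minimal set $F$ of this form. Then $F_x=F$ for all $x\in F$.

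A forward calibrated curve of $w_0$ that starts in $F$ stays in $F$ and accumulates on $\A$. So $F$ contains a point $y\in\A$. For $x\in F$ we have $\delta(x,y)=\rho(x,y)+\rho(y,x)=0$. Thus $h(x,x)=0$, and $x$ lies in the static class of $y$. Conversely, $\rho(y,\cdot)$ vanishes on that class. Hence $y$ is terminal.
\end{proof}

The next lemma is the key step. The curves in it are defined on intervals of arbitrary length.

\begin{lemma}\label{gap}
Let $y\in\A$ and $f:=\rho(y,\cdot)$. The set $f(\A_*)$ is closed. If $r_1<r_2$ and $[r_1,r_2]\cap f(\A_*)=\emptyset$, then for all small $\lambda>0$ every curve $\gamma$ going from $\{f\le r_1\}$ to $\{f\ge r_2\}$ satisfies
\[
\cD_\lambda(\gamma)\ge\frac{r_2-r_1}2 .
\]
\end{lemma}

\begin{proof}
The function $f$ is constant on static classes. By ergodic decomposition, a closed subset of $\R$ meets $f(\A_*)$ if and only if its preimage under $f$ carries a tight measure. Since the tight measures form a compact set, $f(\A_*)$ is closed. Moreover, $\Omega:=\{r_1\le f\le r_2\}$ carries no tight measure.

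We claim that there are $\kappa,C_0>0$ such that
\begin{equation}\label{claim}
\int_0^tw_0(\gamma)\,ds\ge\kappa t-C_0\big(1+\cD_0(\gamma)\big)\qquad\text{for every curve }\gamma:[0,t]\to\Omega .
\end{equation}
Otherwise, for each $j\ge1$ there is a curve $\gamma_j:[0,t_j]\to\Omega$ that violates \eqref{claim} with $\kappa=1/j$ and $C_0=j$. Then
\[
j\big(1+\cD_0(\gamma_j)\big)\le(1+\|w_0\|)\,t_j,\qquad\frac1{t_j}\int_0^{t_j}w_0(\gamma_j)\,ds\le\frac1j .
\]
Thus $t_j\to+\infty$, and the mean action of $\gamma_j$ tends to $0$. By superlinearity, the normalized occupation measures of $(\gamma_j,\dot\gamma_j)$ accumulate on a closed probability measure $\mu$ with $\int L\,d\mu\le0$. This is a Mather measure carried by $\Omega$, and $\int w_0\,d\mu\le0$. So $\mu$ is tight, a contradiction.

Let now $\gamma$ be as in the statement. Since $\ell_\lambda^\gamma\ge0$, we may pass to a subarc and assume that $\gamma$ runs in $\Omega$ from $\{f=r_1\}$ to $\{f=r_2\}$. The triangle inequality for $\rho$ gives $\cD_0(\gamma)\ge r_2-r_1$. If $\|w_\lambda-w_0\|\le\kappa$, then \eqref{compare} and \eqref{claim} yield
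\[
\cD_\lambda(\gamma)\ge(1-C_0\lambda)\,\cD_0(\gamma)-C_0\lambda-2\|w_\lambda-w_0\| .
\]
The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $y$ be terminal and $f:=\rho(y,\cdot)$. Let $K_\lambda$ be the $\omega$-limit set of an optimal curve issued from $y$, and let $u_\lambda\in\cS_\lambda$ be the solution given by Lemma \ref{construct}. We show that $u_\lambda\to e_y$. By Lemma \ref{basic}, it suffices to identify an arbitrary cluster point $u$.

Fix $r>0$. By (D), and since $f(\A_*)$ is closed, there are $0<r_1<r_2<r_3<r$ with $[r_1,r_3]\cap f(\A_*)=\emptyset$. Optimal curves have zero defect and $f(y)=0$. So Lemma \ref{gap}, applied to $[r_1,r_2]$, gives $K_\lambda\subseteq\{f\le r_2\}$ for small $\lambda$. The weight $e^{-\lambda s}$ in Lemma \ref{construct} is at least $1$. Hence Lemma \ref{gap}, applied to $[r_2,r_3]$, gives
\[
u_\lambda-w_\lambda\ge\frac{r_3-r_2}2\qquad\text{on }\{f\ge r_3\}.
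\]
Therefore $I=\{u=w_0\}$ is contained in $\{f<r\}$. As $r$ is arbitrary, $I$ lies in $\{f=0\}$, which is the static class of $y$. We have $\rho(z,\cdot)=f$ for every $z$ in this class, so $u=e_y$ by Lemma \ref{cluster}.

The functions $e_y$ are equi-bounded and equi-Lipschitz. Thus $\inf_{y\in Y}e_y$ is a uniform limit of minima over finite subsets of $Y$. Since $\cS_\lambda$ is stable under finite minima, the distance from $\inf_{y\in Y}e_y$ to $\cS_\lambda$ tends to $0$.

(ii) Let $u$ be a cluster point and take $z\in I$. By Lemma \ref{terminal}, there is a terminal $y$ with $\rho(z,y)=0$. By Lemma \ref{cluster}, $y\in I$ and $u\le w_0+\rho(y,\cdot)=e_y$.

(iii) At each point, (i) bounds the lower limit from below, while (ii) and compactness bound the upper limit from above. The convergence is uniform because the functions are equi-Lipschitz.

(iv) By (i), the solutions converge to $e_y$ for every terminal $y$. If $e_y=e_{y'}$, then $\rho(y,y')=0$, so $y'$ lies in the class of $y$.
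\end{proof}

To check (D), we show that tightness saves one dimension.

\begin{lemma}\label{hyper}
Assume that $\omega:=\partial_{\dot x}L(\cdot,0)$ is real analytic and not identically zero. Then there are countably many $C^1$ hypersurfaces whose union meets every static class contained in $\A_*$.
\end{lemma}

\begin{proof}
Every point of $\A\setminus\A^0$ has a neighborhood in $\A$ whose static curves all cross one small transversal hypersurface. Countably many such neighborhoods cover $\A\setminus\A^0$. This takes care of the classes that are not contained in $\A^0$.

Consider a class contained in $\A^0\cap\A_*$. The Dirac masses at the points of $\A^0$ are Mather measures, so $w_0\ge0$ on $\A^0$. Since the class carries a tight measure, it contains a point $x$ with $w_0(x)=0$. Fix a $C^1$ subsolution $\bar w$ equal to $w_0$ on $\A$, and recall that $d\bar w=\omega$ on $\A^0$.

If $\omega_x\ne0$, then $x$ lies on the hypersurface $\{\bar w=0,\ d\bar w\ne0\}$. If $\omega_x=0$, then some component of $\omega$ in a chart vanishes at $x$ to finite order. So $x$ is a regular zero of one of the partial derivatives of that component, possibly of order zero. In a finite atlas there are only countably many such derivatives.
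\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $h(y,\cdot)-w_0$ is $1$-Lipschitz on $(\A,\delta)$. Hence (D) holds if $\cH^1(\A_*,\delta)=0$. When $n\le2$, or $n=3$ and $H\in C^4$, we even have $\cH^1(\A,\delta)=0$ by \cite[Theorem 1.1]{FFR}, and Theorem \ref{T1} applies.

In the remaining cases $\omega$ is analytic; in case (c) it equals $-d\varphi$. If $\omega\equiv0$, then $H(x,0)=\min_pH(x,p)\le c(H)$, and the minimal solutions converge by \cite[Theorem 1.1]{DW}. Otherwise, Lemma \ref{hyper} reduces the problem to showing that $\cH^1(\A\cap\Sigma,\delta)=0$ for every $C^1$ hypersurface $\Sigma$.

We use Ferry's lemma \cite[Appendix A]{FFR}: if a map from a subset of $\R^k$ to a metric space is H\"older of exponent $q>1$, then its image is $\cH^{k/q}$-null. For $n=3$, we conclude by \eqref{quad}, with $k=q=2$.

In case (c), the normalization $c(H)=0$ means $\min V=0$, and $\A=\{V=0\}$. By Norton's vanishing lemma (\cite{No}, see \cite[Section 2.4]{FFR}), $\A$ is a countable union of sets $A_i$, each contained in a $C^1$ embedded compact disk $B_i$, such that
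\[
V(x')\le C_i\,d(x,x')^{2n-4}\qquad\text{for }x\in A_i,\ x'\in B_i .
\]
Two points $x,y\in A_i$ are joined in $B_i$ by a curve $\gamma$ of length at most $C_i'\,d(x,y)$. We run along $\gamma$ back and forth at speed $\sqrt{2(V+\eps)}$. The contributions of $d\varphi$ cancel, and letting $\eps\to0$ we get
\[
\delta(x,y)\le2\int_\gamma\sqrt{2V}\le C_i''\,d(x,y)^{n-1}.
\]
Ferry's lemma applies to each $A_i\cap\Sigma$, with $k=q=n-1$.
\end{proof}

\section{On the example \eqref{E}}

The proof of Theorem \ref{T3} rests on a uniqueness criterion, which we establish first.

\subsection{Some preliminary facts}
In this subsection $M$ is arbitrary and $H=\frac12|p+d\varphi|^2-V$, with $\min V=0$, so that $c(H)=0$. Set
\[
W_\lambda:=\frac V\lambda-\varphi .
\]
If $u\in\cS_\lambda$, then $v:=u+\varphi$ satisfies $\frac12|dv|^2=\lambda(v+W_\lambda)$ almost everywhere. In particular, $v+W_\lambda\ge0$, and along every curve
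\begin{equation}\label{slope}
|(v\circ\gamma)'|\le|\dot\gamma|\sqrt{2\lambda(v+W_\lambda)(\gamma)} .
\end{equation}
Along a calibrated curve we have $(v\circ\gamma)'=\frac12|\dot\gamma|^2+\lambda(v+W_\lambda)(\gamma)$. Together with \eqref{slope}, this forces
\begin{equation}\label{calib}
(v\circ\gamma)'=|\dot\gamma|^2=2\lambda(v+W_\lambda)(\gamma).
\end{equation}
Since $v$ is bounded, every calibrated curve accumulates, as $s\to-\infty$, on the set
\[
E(v):=\{v+W_\lambda=0\}.
\]
In particular $E(v)$ is nonempty.

\begin{lemma}\label{contact}
Every $x\in E(v)$ is a critical point of $W_\lambda$ and satisfies $V(x)\le C\lambda$. Moreover, for every $y\in M$ and every minimizing geodesic $[x,y]$,
\[
W_\lambda(x)\le W_\lambda(y)+d(x,y)\max_{[x,y]}\sqrt{2V+C\lambda}.
\]
\end{lemma}

\begin{proof}
By \eqref{slope}, $v$ is differentiable at $x$ with $d_xv=0$. Since $v+W_\lambda$ has a minimum at $x$, we get $d_xW_\lambda=0$.

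By Lemma \ref{basic}, $|v|\le C$. Hence $W_\lambda(x)=-v(x)\le C$, which gives $V(x)\le C\lambda$. We also get $2\lambda(v+W_\lambda)\le2V+C\lambda$ on $M$. The last assertion now follows from \eqref{slope} and
\[
W_\lambda(x)=-v(x)\le W_\lambda(y)+v(y)-v(x). \qedhere
\]
\end{proof}

\begin{proposition}\label{unique}
Let $p$ be a minimum point of $W_\lambda$. Assume that $E(u+\varphi)=\{p\}$ for every $u\in\cS_\lambda$. Then $\cS_\lambda$ has exactly one element $u$, and $u+\varphi$ has a strict global minimum at $p$.
\end{proposition}

\begin{proof}
The set $\cS_\lambda$ is nonempty by Lemma \ref{construct}. Let $u_1,u_2\in\cS_\lambda$, and set
\[
g_i:=u_i+\varphi+W_\lambda(p),\qquad U:=W_\lambda-W_\lambda(p)\ge0 .
\]
Then $g_i(p)=0$. Calibrated curves accumulate at $p$, so \eqref{calib} gives $g_i>0$ on $M\setminus\{p\}$.

Suppose that $g_1(x)>g_2(x)$ at some point $x$. Let $\gamma$ be calibrated for $u_2$, with $\gamma(0)=x$, and let $(s_0,0]$ be the maximal interval on which $g_1(\gamma)>g_2(\gamma)$. On this interval $\gamma$ avoids $p$, and \eqref{slope} and \eqref{calib} give
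\[
\big(\sqrt{g_1(\gamma)}\big)'\le|\dot\gamma|\sqrt{\frac\lambda2\Big(1+\frac U{g_1}\Big)}\le|\dot\gamma|\sqrt{\frac\lambda2\Big(1+\frac U{g_2}\Big)}=\big(\sqrt{g_2(\gamma)}\big)' .
\]
Hence $\sqrt{g_1(\gamma)}-\sqrt{g_2(\gamma)}$ stays above its positive value at $s=0$. So $s_0=-\infty$, and $\gamma$ cannot accumulate at $p$. This contradiction shows that $g_1\le g_2$, and we conclude by symmetry.
\end{proof}

\begin{remark}
Let $\varphi=0$, and assume that $V$ has a single minimum point, which is an isolated critical point. Lemma \ref{contact} and Proposition \ref{unique} show that the solution is unique for small $\lambda$. This extends the example of \cite{DW} to every dimension and to degenerate minima.
\end{remark}

\subsection{A Whitney arc and its smooth approximations}
Fix $n\ge4$ and $\alpha\in(0,1)$. Choose $\beta<n-1$ so that $q:=2\beta-2$ satisfies
\[
2n-5+\alpha<q<2n-4 .
\]
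Note that $q>3$. Set $N:=2^{n-1}$ and $\theta:=N^{-1/\beta}$, so that $\theta<1/2$.

Let $Q:=[0,1]\times[-\frac12,\frac12]^{n-2}\subset\R^{n-1}$. Its axis is the segment from $a:=0$ to $b:=(1,0,\dots,0)$. Choose homotheties $S_1,\dots,S_N$ of ratio $\theta$ such that the cubes $Q_i:=S_iQ$ are pairwise disjoint and lie in the interior of $Q$. The images of $Q$ under compositions $S$ of $k$ of these maps are the \emph{cubes of level $k$}.

String $N$ small disjoint homothetic copies of $Q$ along the axis. By the isotopy extension theorem, there is a smooth isotopy $(\Psi_t)_{t\in[0,1]}$ of $\R^{n-1}$ with the following properties:
\begin{itemize}
\item it starts from the identity and is stationary near $t=0$ and $t=1$;
\item it is supported in the interior of $Q$;
\item near the $i$-th small cube, $\Psi_1$ is the homothety that maps it onto $Q_i$.
\end{itemize}
Let $\Psi_t^k$ be equal to $S\Psi_tS^{-1}$ on each cube $SQ$ of level $k$, and to the identity elsewhere. Define embedded curves $\xi_\tau:\R\to\R^{n-1}$, depending smoothly on $\tau\ge0$, by
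\[
\xi_0(\sigma):=\sigma b,\qquad\xi_{k+t}:=\Psi_t^k\circ\xi_k\quad\text{for }k=0,1,\dots\text{ and }t\in[0,1].
\]
The curve $\xi_k$ meets each cube of level $k$ exactly in its axis, and $\xi_\tau(\sigma)=\sigma b$ for $\sigma\notin(0,1)$. The curves $\xi_\tau$ converge uniformly to a curve $\xi_\infty$, with $\|\xi_\tau-\xi_\infty\|\le C\theta^\tau$. We set $\Gamma:=\xi_\infty([0,1])$.

Let $J_0,\dots,J_N$ be the closed subarcs of $\xi_1([0,1])$ that lie before, between and after the cubes $Q_i$, in this order. Then $\Gamma=\bigcup_iJ_i\cup\bigcup_iS_i\Gamma$.

\begin{lemma}\label{whitney}
There is $\chi:\Gamma\to[0,1]$ with $\chi(a)=0$, $\chi(b)=1$ and $|\chi(x)-\chi(y)|\le C|x-y|^\beta$ for all $x,y\in\Gamma$.
\end{lemma}

\begin{proof}
The rules $\chi=i/N$ on $J_i$ and $\chi\circ S_i=(i-1+\chi)/N$ are consistent and determine a function $\chi:\Gamma\to[0,1]$. Since $\theta^\beta=1/N$, the quotient $|\chi(x)-\chi(y)|/|x-y|^\beta$ is unchanged when $S_i$ is applied to both points. So we may assume that $x$ and $y$ do not lie in the same $Q_i$.

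Cover $\Gamma$ by the compact sets $J_i$, $S_iJ_j$ and $S_iQ_j$. Consider two distinct such sets that are not contained in the same $Q_i$. They meet only if they are $J_i$ and $S_{i+1}J_0$, or $S_iJ_N$ and $J_i$. On each of these pairs $\chi\equiv i/N$. Hence either $\chi(x)=\chi(y)$ or $|x-y|\ge c$.
\end{proof}

We write the points of $\T^n$ as $x=(x',z)$, with $x'\in(-\pi,\pi]^{n-1}$ and $z\in(-\pi,\pi]$, and we identify $\Gamma$ with $\Gamma\times\{0\}$. For $0<z<1$, define $\tau(z)$ by $\theta^{\tau(z)}=z$, and set
\[
R(x',z):=z^{-2}\dist\big(x',\xi_{\tau(z)}(\R)\big)^2 .
\]

\begin{lemma}\label{tube}
There is $r\in(0,\frac12)$ with the following properties. On $\{R<r^2\}$, the point of $\xi_{\tau(z)}(\R)$ nearest to $x'$ is unique; denote it by $\xi_{\tau(z)}(\sigma(x',z))$. The functions $R$ and $\sigma$ are smooth there, and $|\partial^jR|\le C_jz^{-j}$ for all $j$. Furthermore, $\nabla_{x'}\sigma$ is nonzero and orthogonal to $\nabla_{x'}R$, and $\nabla_{x'}R=0$ only where $R=0$.
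\end{lemma}

\begin{proof}
The curve $\xi_k(\R)$ is a chain of smooth pieces: two half-lines, the axes of the cubes of level $k$, and copies of $J_0,\dots,J_N$ in the cubes of level less than $k$. Up to homotheties of ratio at least $\theta^k$, two consecutive pieces form one of finitely many smooth embedded curves. Two non-consecutive pieces are at distance at least $c\,\theta^k$. For the half-lines this is clear. For the other pieces, it follows by rescaling the smallest cube that contains both, as in the previous proof.

Hence, after dilation by $\theta^{-k}$, the curves $\xi_k(\R)$ have tubular neighborhoods of a uniform radius, and their arclength parametrizations have uniformly bounded derivatives of all positive orders. After the same dilation, the maps $\Psi_t^k$ and their inverses have uniformly bounded derivatives in $(t,x')$. So the same properties hold for $\xi_{k+t}(\R)$, with uniformly smooth dependence on $t\in[0,1]$. This gives the smoothness of $R$ and $\sigma$ and the bounds.

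Finally, $\nabla_{x'}R$ is a positive multiple of the normal displacement from the nearest point, while $\nabla_{x'}\sigma$ is a nonzero vector tangent to the curve at that point.
\end{proof}

\subsection{The potential}
Let $\psi:\R\to\R$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi(1)=1$. On $\{R<r^2\}$ define
\[
P_0:=R+\psi\Big(\frac{-\sigma}z\Big)+\psi\Big(\frac{\sigma-1}z\Big),
\qquad
P:=P_0+\eps(z)\big(\sigma-\sin^2(\log z)\big)^2 ,
\]
where the smooth function $\eps>0$ is chosen below. Where $\sigma\notin(0,1)$, the nearest point lies on a half-line, and so $\sigma=x_1$. Therefore, on $\{P_0<r^2\}$ we have
\[
|\partial^jP_0|\le C_jz^{-j},\qquad z\le\dist(x,\Gamma)\le Cz .
\]

Let $\zeta:=\zeta_1(P_0)\,\zeta_2(z)$, extended by zero to $\T^n\setminus\Gamma$. Here $\zeta_1,\zeta_2$ are smooth cutoffs with values in $[0,1]$ such that
\begin{itemize}
\item $\zeta_1=1$ on $[0,r^2/2]$ and $\zeta_1=0$ on $[3r^2/4,+\infty)$;
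\item $\zeta_2=1$ on $(0,\frac14]$ and $\zeta_2=0$ on $[\frac12,1)$.
\end{itemize}
The part of the support of $\zeta$ that lies over a compact interval of positive values of $z$ is compact. Using a dyadic partition of unity in $z$, we can therefore choose $\eps$ so that $0<\eps(z)\le z$ and all the derivatives of $P-P_0$ of order at most $2n-4$ are bounded on the support of $\zeta$.

By the regularized distance theorem \cite[Chapter VI]{St}, there is a function $V_0$, smooth outside $\Gamma$, with
\[
2\dist(\cdot,\Gamma)^q\le V_0,\qquad|\partial^jV_0|\le C_j\dist(\cdot,\Gamma)^{q-j}\quad\text{for }j\ge0 .
\]
We set $V:=0$ on $\Gamma$, and elsewhere
\[
V:=(1-\zeta)V_0+\zeta\,z^q(1+P).
\]
Then
\begin{equation}\label{Vsize}
c\dist(\cdot,\Gamma)^q\le V\le C\dist(\cdot,\Gamma)^q,
\end{equation}
and $|\partial^jV|\le C_j\dist(\cdot,\Gamma)^{q-j}$ for $j\le2n-4$. Since $2n-5+\alpha<q<2n-4$, these bounds imply that $V\in C^{2n-5,\alpha}(\T^n)$.

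We call \emph{valley} the open set $\{P_0<r^2/2,\ 0<z<\frac14\}$. By construction,
\begin{equation}\label{valley}
\begin{aligned}
V&\ge z^q&&\text{for }0\le z\le\pi,\\
V&=z^q(1+P)&&\text{in the valley},\\
V&\ge(1+r^2/2)\,z^q&&\text{outside the valley, for }0<z<\tfrac14 .
\end{aligned}
\end{equation}

Finally, by Lemma \ref{whitney} and Whitney's extension theorem \cite[Chapter VI]{St}, applied with all derivatives equal to zero on $\Gamma$, the function $\chi$ extends to a $C^1$ function on $\T^n$ such that
\begin{equation}\label{barrier}
|d\chi|\le C\dist(\cdot,\Gamma)^{\beta-1}\le C\sqrt V .
\end{equation}

\subsection{Uniqueness and divergence of the solution}
Here $\varphi=\sin z$ and $W_\lambda=V/\lambda-\sin z$. The function
\[
m_\lambda(z):=\frac{z^q}\lambda-\sin z
\]
is strictly convex on $[0,\pi]$. Its only critical point $\nu=\nu(\lambda)$ depends continuously on $\lambda$, and $\nu^{q-1}/\lambda\to1/q$ as $\lambda\to0^+$. Consequently
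\begin{equation}\label{scale}
\frac{m_\lambda(\nu t)}\nu\to\frac{t^q}q-t\quad\text{locally uniformly in }t\ge0,\qquad\sqrt\lambda=o(\nu),
\end{equation}
where the second relation uses $q>3$.

By \eqref{valley}, we have $W_\lambda\ge m_\lambda(z)$ for $z\ge0$, while $W_\lambda\ge0$ for $z\le0$. So, for small $\lambda$, the minimum of $W_\lambda$ is $m_\lambda(\nu)<0$, and it is attained at
\[
p_\lambda:=\big(\xi_{\tau(\nu)}(\sin^2(\log\nu)),\ \nu\big).
\]

\begin{proposition}\label{single}
For all small $\lambda>0$ and every solution $u$ of \eqref{E}, we have $E(u+\varphi)=\{p_\lambda\}$.
\end{proposition}

\begin{proof}
Let $x=(x',z)\in E(u+\varphi)$. All the estimates below are uniform in $u$ and $x$.

By Lemma \ref{contact} and \eqref{Vsize}, $\dist(x,\Gamma)\le C\lambda^{1/q}$. Since $\nu\le C\lambda^{1/q}$, there is a point $y=(\xi_{\tau(\nu)}(\sigma_1),\nu)$ with $\sigma_1\in[0,1]$ and $|x-y|\le C\lambda^{1/q}$. Then $V\le C\lambda$ on the segment $[x,y]$. Moreover $P(y)\le\eps(\nu)\le\nu$, so $W_\lambda(y)\le m_\lambda(\nu)+C\nu^2$. Lemma \ref{contact} and \eqref{scale} give
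\[
W_\lambda(x)\le m_\lambda(\nu)+C\nu^2+C\sqrt\lambda=m_\lambda(\nu)+o(\nu).
\]
For small $\lambda$ the right-hand side is negative. Hence $z>0$, and
\[
\big(m_\lambda(z)-m_\lambda(\nu)\big)+\frac{V(x)-z^q}\lambda=o(\nu),
\]
where both terms on the left are nonnegative. By \eqref{scale} and convexity, the bound on the first term gives $z/\nu\to1$. The bound on the second one then reads $V(x)-z^q=o(z^q)$. By \eqref{valley}, $x$ lies in the valley.

Near $x$ we thus have $W_\lambda=m_\lambda(z)+z^qP/\lambda$, and $d_xW_\lambda=0$ by Lemma \ref{contact}. In particular $\nabla_{x'}P=0$ at $x$. For fixed $z$, the function $P$ is the sum of $R$ and of a function of $\sigma$ whose derivative has the sign of $\sigma-\sin^2(\log z)$. By Lemma \ref{tube}, it follows that $R=0$ and $\sigma=\sin^2(\log z)$ at $x$.

Therefore $P(x)=0$. Since $P\ge0$, we get $d_xP=0$, and hence $m_\lambda'(z)=0$. So $z=\nu$ and $x=p_\lambda$. As $E(u+\varphi)$ is nonempty, the proof is complete.
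\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Propositions \ref{single} and \ref{unique}, equation \eqref{E} has exactly one solution $u_\lambda$ when $\lambda$ is small. Moreover, the function
\[
g_\lambda:=u_\lambda+\varphi+m_\lambda(\nu)
\]
vanishes at $p_\lambda$ and is positive elsewhere. We claim that
\begin{equation}\label{lower}
|\chi(x)-\chi(p_\lambda)|\le C\Big(g_\lambda(x)+\sqrt{\nu\,g_\lambda(x)}\Big)\qquad\text{for all }x\in\T^n .
\end{equation}

Set $U:=W_\lambda-m_\lambda(\nu)\ge0$. We have $\sin z\le\dist(\cdot,\Gamma)\le CV^{1/q}$. Since $m_\lambda(\nu)<0$, Young's inequality gives
\[
\lambda U\ge V-C\lambda V^{1/q}\ge\frac V2-C\lambda^{q/(q-1)}\ge\frac V2-C\lambda\nu .
\]
Let $\gamma$ be a calibrated curve ending at $x\ne p_\lambda$. We restrict it to the times after its last visit to $p_\lambda$, if there is one, and we write $g:=g_\lambda\circ\gamma>0$. By \eqref{calib},
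\[
g'=|\dot\gamma|^2=2\lambda\big(g+U(\gamma)\big).
\]
Both $2\lambda g$ and $2\lambda U(\gamma)$ are thus at most $|\dot\gamma|^2$, and so
\[
V(\gamma)\le2\lambda U(\gamma)+C\lambda\nu\le|\dot\gamma|^2\Big(1+\frac{C\nu}g\Big).
\]
Together with \eqref{barrier}, this yields
\[
|(\chi\circ\gamma)'|\le C\sqrt{V(\gamma)}\,|\dot\gamma|\le Cg'\Big(1+\sqrt{\frac\nu g}\Big).
\]
Since $\gamma$ accumulates at $p_\lambda$ backwards in time, \eqref{lower} follows by integration.

The function $\nu(\lambda)$ is continuous and tends to $0$. Hence there is a sequence $\lambda\to0^+$ along which $\sin^2(\log\nu)=0$, and another along which $\sin^2(\log\nu)=1$.

Along the first sequence $p_\lambda\to a$. The functions $g_\lambda$ are equi-Lipschitz, so $g_\lambda(a)\to0$. By \eqref{lower}, $\liminf g_\lambda(b)>0$, because $\chi(b)-\chi(a)=1$. Along the second sequence $p_\lambda\to b$, and the roles of $a$ and $b$ are exchanged.

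Since $\varphi(a)=\varphi(b)=0$, we have $u_\lambda(b)-u_\lambda(a)=g_\lambda(b)-g_\lambda(a)$. We conclude that
\[
\liminf_{\lambda\to0^+}\big(u_\lambda(b)-u_\lambda(a)\big)<0<\limsup_{\lambda\to0^+}\big(u_\lambda(b)-u_\lambda(a)\big). \qedhere
\]
\end{proof}

\end{document}
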